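\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\title{The error term for intersection numbers of modular geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and Sardari proved a conjecture of Rickards by finding the asymptotic number of intersections between closed geodesics on the modular surface. For the geodesics of two discriminants $d_1$ and $d_2$, their error term saves a factor $(d_1d_2)^{25/6144}$. We show that the intersection pairing is diagonal in the automorphic spectrum, with multipliers given by the inverse of the Casimir operator. For fields of odd discriminant this raises the saving to $(d_1d_2)^{1/12}$, and to $(d_1d_2)^{1/18}$ if the angles are restricted to an interval. We also prove square-root cancellation in mean square over all fundamental discriminants, and we show that no bound valid for all discriminants can go beyond square-root cancellation.
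\end{abstract}
\maketitle

\section{Introduction and statement of results}

Bonahon \cite{Bo} extended the intersection number of closed geodesics to a bilinear form on geodesic currents. Pollicott and Sharp \cite{PS} and Lalley \cite{La} studied the crossings of long geodesics on compact surfaces. On the modular surface, closed geodesics correspond to indefinite binary quadratic forms. Rickards \cite{Ri} computed their intersections and conjectured how these behave as the discriminant grows.

To state what is known, let $G:=\mathrm{PSL}_2(\R)$ and $G_\Z:=\mathrm{PSL}_2(\Z)$, and let $Y:=G_\Z\backslash G$ be the unit tangent bundle of the modular surface. A \emph{cycle} $\alpha$ is a finite sum of closed orbits of the geodesic flow on $Y$ which is invariant under reversal of direction. We write $\mu_\alpha$ for its arc length measure and set $\ell(\alpha):=\frac12\mu_\alpha(Y)$. The primitive forms of a non-square discriminant $d>0$ give a cycle $C_d$. By the class number formula and Siegel's theorem, $\ell(C_d)=d^{1/2+o(1)}$.

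For an interval $\I\subset(0,\pi)$, let $I_\I(\alpha,\beta)$ be the number of transversal crossings of $\alpha$ and $\beta$ with angle in $\I$. More precisely, $4I_\I(\alpha,\beta)$ is the number of $G_\Z$-orbits of pairs of oriented lifts of $\alpha$ and $\beta$ to the upper half-plane which cross at an angle in $\I$, the angle being measured counterclockwise modulo $\pi$. Put
\[
E_\I(\alpha,\beta):=I_\I(\alpha,\beta)-\frac3{\pi^2}\,\ell(\alpha)\ell(\beta)\int_\I\sin\theta\,d\theta .
\]
We omit the subscript if $\I=(0,\pi)$. Jung and Sardari \cite{JS} proved Rickards' conjecture using the methods behind Duke's theorem \cite{Du}. For two varying discriminants they obtained the following.

\begin{theorem*}[Jung, Sardari]
If $\I$ has length $\gg(d_1d_2)^{-25/3072}$, then
\[
E_\I(C_{d_1},C_{d_2})\ll_\eps (d_1d_2)^{\frac12-\frac{25}{6144}+\eps}.
\]
\end{theorem*}

When one geodesic is fixed, their saving is $d^{25/3584}$. They note that this exponent can be improved slightly, and they leave the optimal rate aside.

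\begin{question*}
How large is the error term $E(C_{d_1},C_{d_2})$?
\end{question*}

Call $d$ \emph{admissible} if $d=d_0f^2$ with an odd fundamental discriminant $d_0>1$. For example, every positive non-square $d\equiv1\pmod 4$ is admissible.

\begin{theorem}\label{main}
The following bounds hold uniformly in $\I$.
\begin{enumerate}
\item If $d_1$ and $d_2$ are admissible, then
\[
E(C_{d_1},C_{d_2})\ll_\eps(d_1d_2)^{\frac5{12}+\eps},\qquad E_\I(C_{d_1},C_{d_2})\ll_\eps(d_1d_2)^{\frac49+\eps}.
\]
\item If $\alpha$ is any cycle and $d$ is admissible, then
\[
E(\alpha,C_d)\ll_{\alpha,\eps}d^{\frac5{12}+\eps},\qquad E_\I(\alpha,C_d)\ll_{\alpha,\eps}d^{\frac49+\eps}.
\]
\item Assume the Lindel\"of hypothesis for the quadratic twists of automorphic forms of level one. Then (1) and (2) hold for all fundamental discriminants, with $\frac14$ and $\frac13$ in place of $\frac5{12}$ and $\frac49$.
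\end{enumerate}
\end{theorem}

The next theorem is unconditional. It shows that the exponent $\frac14$ holds for almost all pairs, and that it cannot be lowered in Theorem \ref{main} (1).

\begin{theorem}\label{second}\leavevmode
\begin{enumerate}
\item With $d_1$ and $d_2$ running through all fundamental discriminants, we have
\[
\sum_{1<d_1\le X_1}\ \sum_{1<d_2\le X_2}|E(C_{d_1},C_{d_2})|^2\ll_\eps(X_1X_2)^{\frac32+\eps}.
\]
\item There is no $\vartheta<\frac14$ such that $E(C_d,C_5)\ll d^{\vartheta}$ for all $d=5f^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove the exponent $\frac14$ for individual pairs without a hypothesis. The exponent $\frac5{12}$ corresponds to the Weyl bound for twisted $L$-functions. Admissibility is needed only because Young's cubic moment bound \cite{Yo} is stated for odd conductors. Geodesic segments, which are also considered in \cite{JS}, are not treated here.
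\end{remark}

Both theorems come from an exact formula, Proposition \ref{spectral}. It expresses $E(\alpha,\beta)$ as a sum over automorphic representations, in which a product of two normalized periods is divided by the Casimir eigenvalue. The resulting sum is at the boundary of absolute convergence, so that the sharp condition of crossing costs no power of the discriminant.

The use of an intersection kernel goes back to \cite{La}, and its spectral expansion on $Y$ to \cite{JS}. The recurrence between periods of different weights is well known; see for instance \cite{LRS}. What we add is the evaluation of the sum over all weights within each representation. Motohashi's formula for the additive divisor problem \cite{Mo} is an analogue for the geodesic joining two cusps, and a relative trace formula in weight zero for closed geodesics is studied in \cite{LP}. Passing from cubic moments to equidistribution by H\"older's inequality follows \cite{Yo}.

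Section 2 collects the results on automorphic forms that we use. In Section 3 we introduce the functions $J_\sigma$ and prove the spectral formula. Section 4 contains the estimates for periods and the proofs of the upper bounds. The lower bound is proved in Section 5.

\section{Automorphic forms and $L$-functions}

\subsection{The spectral decomposition}
Let $a_t,k_\theta\in G$ act on $Y$ from the right as the geodesic flow and as rotation of the tangent vector by $\theta\in\R/2\pi\Z$. We normalize Haar measure as area times angle, so that $Y$ has volume $2\pi^2/3$. The map $(t,\theta,u)\mapsto a_tk_\theta a_u$, for $\theta\notin\pi\Z$, is a diffeomorphism onto an open subset of $G$. In these coordinates
\begin{equation}\label{haar}
dg=|\sin\theta|\,dt\,d\theta\,du .
\end{equation}
We write $R$ for right translation.

The orthogonal complement of the constants in $L^2(Y)$ is a direct integral $\int\sigma\,d\sigma$ of irreducible representations, which we take to be eigenspaces of the Hecke operators. Here $d\sigma$ is counting measure on the cuspidal part and a constant multiple of $dt$ on the Eisenstein part. Each $\sigma$ has an orthonormal basis $(v_m)$ with $R(k_\theta)v_m=e^{im\theta}v_m$, and a Casimir eigenvalue $\Lambda=\Lambda_\sigma=s(1-s)$. There are two types.
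\begin{enumerate}
\item Maass cusp forms and Eisenstein series give \emph{principal series}. Here $s=\frac12+it$ with $t\in\R$, and all weights $m\in\Z$ occur. We put $m_0:=0$ and $n_\sigma:=2$.
\item A holomorphic eigenform of weight $2k$ gives two \emph{discrete series}, with weights $m\ge k$ and $m\le-k$ respectively. Here $s=k$. We put $m_0:=k$ and $n_\sigma:=1$.
\end{enumerate}
Let $T_\sigma:=1+|s|$. Then $|\Lambda|\asymp T_\sigma^2$, and the set of $\sigma$ with $T_\sigma\le T$ has measure $O(T^2)$.

By the usual formulas for the raising and lowering operators, the phases of the $v_m$ can be chosen so that the generator $H$ of the geodesic flow acts by
\begin{equation}\label{ladder}
Hv_m=\tfrac12(\rho_mv_{m+1}-\rho_{m-1}v_{m-1}),\qquad \rho_m:=\sqrt{\Lambda+m(m+1)}.
\end{equation}
The elliptic Laplacian $\mathcal D$ of $Y$ has eigenvalue $\Lambda+2m^2$ on $v_m$. The spectral expansion of a function in $C_c^\infty(Y)$ converges absolutely and locally uniformly. See \cite{LRS,JS} for this material.

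The Hecke operator $\mathcal T_n$ acts on $\sigma$ by $\sqrt n\,\lambda_\sigma(n)$. We have $\lambda_\sigma(n)\ll n^{1/4}$, and $\sum_{n\le x}\lambda_\sigma(n)^2\ll x(xT_\sigma)^\eps$ by \cite[Chapter 8]{Iw}. For an Eisenstein series, $L(u,\sigma)=\zeta(u+it)\zeta(u-it)$, and we set $L(1,\Ad\sigma):=|\zeta(1+2it)|^2$.

\subsection{Results on periods and central values}
Let $d>1$ be a fundamental discriminant with character $\chi_d$, and abbreviate
\[
\mu_d:=\mu_{C_d},\qquad L_\sigma:=L(\tfrac12,\sigma),\qquad L_\sigma(d):=L(\tfrac12,\sigma\otimes\chi_d).
\]
These central values are nonnegative. The formulas of Hecke for Eisenstein series, of Popa \cite{Po} and Duke, Imamo\=glu, and T\'oth \cite{DIT} for Maass forms, and of Kohnen and Zagier \cite{KZ,Ko} for holomorphic forms give
\begin{equation}\label{period}
|\mu_d(v_{\pm m_0})|^2\asymp A_\sigma\sqrt d\ \frac{L_\sigma L_\sigma(d)}{L(1,\Ad\sigma)}
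\end{equation}
with absolute constants. Here
\[
A_\sigma:=\frac{|\Gamma(s/2)|^4}{4\pi|\Gamma(s)|^2}\qquad\text{or}\qquad A_\sigma:=\frac{4^{k-1}\Gamma(k)^2}{\Gamma(2k)}
\]
for the principal and the discrete series, respectively. We also have $L(1,\Ad\sigma)^{-1}\ll T_\sigma^\eps$ (see \cite{HL} for cusp forms).

We require three mean value estimates. The first is the cubic moment bound of Conrey and Iwaniec \cite{CI} in the hybrid form due to Young \cite[Theorem 1.1]{Yo}, restricted to level one.

\begin{theorem}[Conrey, Iwaniec, Young]\label{cubic}
If $d>1$ is an odd fundamental discriminant, then
\[
\int_{T_\sigma\le T}L_\sigma(d)^3\,d\sigma\ll (dT^2)^{1+\eps}\qquad\text{and}\qquad L_\sigma(d)\ll(dT_\sigma)^{\frac13+\eps}.
\]
\end{theorem}

The second is the spectral large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI}. After removal of the harmonic weights, it states that for arbitrary complex numbers $c_n$,
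\begin{equation}\label{sieve}
\int_{T_\sigma\le T}\Big|\sum_{n\le N}c_n\lambda_\sigma(n)\Big|^2d\sigma\ll(NT)^\eps(T^2+N)\sum_{n\le N}|c_n|^2 .
\end{equation}
A standard consequence is
\begin{equation}\label{secondmoment}
\int_{T_\sigma\le T}L_\sigma^2\,d\sigma\ll T^{2+\eps}.
\end{equation}
The third is Jutila's bound \cite{Ju}, in which $d$ runs through fundamental discriminants and $N\ge2$:
\begin{equation}\label{jutila}
\sum_{\substack{n\le N\\ n\text{ not a square}}}\Big|\sum_{0<d\le X}\chi_d(n)\Big|^2\ll NX(\log N)^{10}.
\end{equation}

\section{The functions $J_\sigma$}

\subsection{Definitions and basic properties}
Let $\alpha$ be a cycle. Invariance under reversal gives $\mu_\alpha(v_m)=0$ for odd $m$. Invariance under the flow and \eqref{ladder} give
\begin{equation}\label{rec0}
\rho_m\,\mu_\alpha(v_{m+1})=\rho_{m-1}\,\mu_\alpha(v_{m-1}).
\end{equation}
For a discrete series we have $\rho_{k-1}=\rho_{-k}=0$, so the weights $\pm(k+1),\pm(k+3),\dots$ have period zero. If $k$ is odd, then all periods vanish. We discard these representations from now on.

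For an even weight $m$ of $\sigma$, define
\[
b_m:=\frac12\,\frac{\Gamma\big(\frac{|m|+s}2\big)\,\Gamma\big(\frac{|m|+1-s}2\big)}{\Gamma\big(\frac{|m|+1+s}2\big)\,\Gamma\big(\frac{|m|+2-s}2\big)}>0,
\]
and put $b_m:=0$ for all other integers $m$. Since $\Lambda+m(m+1)=(m+s)(m+1-s)$, we have
\begin{equation}\label{rec}
\big(\Lambda+n(n+1)\big)\,b_{n+1}=\big(\Lambda+n(n-1)\big)\,b_{n-1}\qquad(n\in\Z\text{ odd}).
\end{equation}
This includes $n=\pm(k-1)$ for the discrete series, where both sides vanish. By \eqref{rec}, the nonzero $b_m$ decrease with $|m|$. For these $m$, Stirling's formula gives
\begin{equation}\label{stirling}
b_m\asymp\big|(|m|+s)(|m|+1-s)\big|^{-\frac12},\qquad |m|\,b_m\to1\quad(|m|\to\infty).
\end{equation}
The duplication formula shows that $b_{\pm m_0}=A_\sigma$.

Comparing \eqref{rec0} with \eqref{rec}, we see that there is a number $a_\alpha(\sigma)$ such that
\begin{equation}\label{defa}
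\mu_\alpha(v_m)=a_\alpha(\sigma)\sqrt{b_m}\qquad\text{for all weights }m .
\end{equation}
We write $a_d:=a_{C_d}$. For fundamental $d$, the formula \eqref{period} becomes
\begin{equation}\label{wald}
|a_d(\sigma)|^2\asymp\sqrt d\ \frac{L_\sigma L_\sigma(d)}{L(1,\Ad\sigma)}.
\end{equation}

Now define
\[
J_\sigma(\theta):=\sum_{m\in\Z}b_me^{im\theta},\qquad h_\sigma(W):=\int_0^\pi W(\theta)J_\sigma(\theta)\sin\theta\,d\theta,\qquad \cL W:=\frac{(W'\sin\theta)'}{\sin\theta}.
\]
The series defines a $\pi$-periodic function in $L^2$, since $(b_m)$ is square-summable.

\begin{lemma}\label{props}
Let $W\in C_c^\infty(0,\pi)$. The following hold with absolute constants.
\begin{enumerate}
\item We have $J_\sigma(\theta)\ll\log(2/\sin\theta)$ for $0<\theta<\pi$.
\item We have $h_\sigma(\cL W)=\Lambda_\sigma h_\sigma(W)$.
\item We have $h_\sigma(1)=n_\sigma/\Lambda_\sigma$.
\item We have $h_\sigma(W)\ll T_\sigma^{-3/2}\int_0^\pi|W'(\theta)|\,d\theta$.
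\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{stirling}, $b_{\pm(m_0+2j)}\ll1/(j+1)$ for $j\ge0$. The terms with $j\le1/\sin\theta$ therefore contribute $O(\log(2/\sin\theta))$. The remaining coefficients are monotone, and the partial sums of $e^{2ij\theta}$ are $O(1/\sin\theta)$. By partial summation these terms contribute $O(1)$.

(2) As distributions, $J_\sigma\sin\theta$ and $(J_\sigma'\sin\theta)'$ involve only odd frequencies $n$. Their coefficients of $e^{in\theta}$ are
\[
-\frac i2(b_{n-1}-b_{n+1})\qquad\text{and}\qquad\frac{in}2\big((n-1)b_{n-1}-(n+1)b_{n+1}\big).
\]
Hence \eqref{rec} says exactly that $(J_\sigma'\sin\theta)'=\Lambda J_\sigma\sin\theta$. Pairing this with $W$ gives the claim.

(3) A primitive of $J_\sigma\sin\theta$ is
\[
P(\theta):=-\frac12\sum_{n\text{ odd}}\frac{b_{n-1}-b_{n+1}}{n}\,e^{in\theta}.
\]
By \eqref{rec},
\[
\Lambda\,\frac{b_{n-1}-b_{n+1}}n=(n+1)b_{n+1}-(n-1)b_{n-1}.
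\]
So the series for $\Lambda h_\sigma(1)=\Lambda(P(\pi)-P(0))$ telescopes. Its value is $\lim_{m\to\infty}m(b_m+b_{-m})$, which is $n_\sigma$ by \eqref{stirling}.

(4) Since $h_\sigma(W)=-\int_0^\pi W'P\,d\theta$, it is enough to show that $P\ll T_\sigma^{-3/2}$. For a principal series, every $(b_{n-1}-b_{n+1})/n$ is positive, so $|P|\le1/\Lambda$ by (3). For a discrete series, only $|n|\ge k-1$ occurs, and the sequence $(b_m)$ has total variation $2A_\sigma\ll k^{-1/2}$. Thus $P\ll k^{-3/2}$.
\end{proof}

\subsection{The spectral formula}
For $W\in C_c^\infty(0,\pi)$, let $N_W(\alpha,\beta)$ count the crossings of $\alpha$ and $\beta$, a crossing of angle $\theta$ having weight $W(\theta)$. Fix a smooth function $\Psi:[0,\infty)\to[0,1]$ which is $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and put
\[
W_\delta(\theta):=\Psi(\delta^{-1}\sin\theta)\qquad(0<\delta\le\tfrac1{10}).
\]
We call $\delta$ a \emph{gap} for $(\alpha,\beta)$ if $\sin\theta\ge\delta$ at every crossing. In this case $I(\alpha,\beta)=N_{W_\delta}(\alpha,\beta)$.

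The geodesics of two forms $[A_j,B_j,C_j]$ of discriminants $d_j$ cross at an angle satisfying
\[
\cos\theta=\pm\frac{B_1B_2-2A_1C_2-2A_2C_1}{\sqrt{d_1d_2}}.
\]
The numerator is an integer, so at a transversal crossing
\begin{equation}\label{gap}
\sin\theta\ge(d_1d_2)^{-\frac12}.
\end{equation}

\begin{proposition}\label{spectral}
For all cycles $\alpha,\beta$ and all real $W\in C_c^\infty(0,\pi)$, we have
\begin{equation}\label{formula}
N_W(\alpha,\beta)=\frac3{\pi^2}\,\ell(\alpha)\ell(\beta)\int_0^\pi W(\theta)\sin\theta\,d\theta+\frac12\int h_\sigma(W)\,a_\alpha(\sigma)\overline{a_\beta(\sigma)}\,d\sigma .
\end{equation}
In particular, if $\delta$ is a gap for $(\alpha,\beta)$, then
\begin{equation}\label{formula2}
E(\alpha,\beta)=\frac12\int h_\sigma(W_\delta)\,a_\alpha(\sigma)\overline{a_\beta(\sigma)}\,d\sigma+O\big(\delta^2\ell(\alpha)\ell(\beta)\big).
\end{equation}
The multipliers satisfy
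\begin{equation}\label{mult}
\lim_{\delta\to0}h_\sigma(W_\delta)=\frac{n_\sigma}{\Lambda_\sigma},\qquad h_\sigma(W_\delta)\ll\frac{\log(1/\delta)}{T_\sigma^2(1+\delta T_\sigma)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Extend $W$ with period $\pi$, and put
\[
w(\theta):=W(\theta)|\sin\theta|,\qquad \widehat w(m):=\int_0^{2\pi}w(\theta)e^{im\theta}d\theta.
\]
Choose a real $\psi\in C_c^\infty(\R)$ with integral $1$. Define $\varphi\in C_c^\infty(G)$ by $\varphi(a_tk_\theta a_u):=\psi(t)W(\theta)\psi(u)$, and by zero elsewhere. Let
\[
F(y):=\int\sum_{\gamma\in G_\Z}\varphi(x^{-1}\gamma y)\,d\mu_\alpha(x),
\]
so that $F\in C_c^\infty(Y)$. When $\mu_\beta(F)$ is unfolded, each orbit of pairs of oriented lifts crossing at angle $\theta$ contributes $W(\theta)(\int\psi)^2$, and the other orbits contribute nothing. Hence $\mu_\beta(F)=4N_W(\alpha,\beta)$.

We now insert the spectral expansion of $F$. By \eqref{haar}, the constant function contributes
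\[
\frac{3}{2\pi^2}\cdot4\,\ell(\alpha)\ell(\beta)\,\widehat w(0),
\]
which is four times the main term in \eqref{formula}. Since $F$ is real, we may conjugate the expansion. The representation $\sigma$ then contributes
\begin{equation}\label{sigmaterm}
\sum_m\mu_\alpha\big(R(\varphi)v_m\big)\,\overline{\mu_\beta(v_m)}.
\end{equation}

Let $R(\psi):=\int\psi(t)R(a_t)\,dt$ and $R(w):=\int w(\theta)R(k_\theta)\,d\theta$. By \eqref{haar} we have $R(\varphi)=R(\psi)R(w)R(\psi)$, and the left factor $R(\psi)$ is absorbed by the invariance of $\mu_\alpha$. Next, $\mu_\alpha(R(w)v)=\langle v,z\rangle$ for $v\in\sigma$, where
\[
z:=\sum_m\overline{\widehat w(m)\,\mu_\alpha(v_m)}\;v_m .
\]
This is a smooth vector of $\sigma$, because $\widehat w(m)$ decays rapidly. As $\mu_\beta$ is a continuous functional on smooth vectors, \eqref{sigmaterm} equals
\[
\sum_m\langle v_m,R(\psi)^*z\rangle\,\overline{\mu_\beta(v_m)}=\overline{\mu_\beta\big(R(\psi)^*z\big)}=\overline{\mu_\beta(z)},
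\]
where the last step uses the invariance of $\mu_\beta$. By \eqref{defa}, this is
\[
a_\alpha(\sigma)\overline{a_\beta(\sigma)}\sum_m\widehat w(m)\,b_m=2\,h_\sigma(W)\,a_\alpha(\sigma)\overline{a_\beta(\sigma)}.
\]
This proves \eqref{formula}. Since $\int_0^\pi(1-W_\delta)\sin\theta\,d\theta\ll\delta^2$, we also obtain \eqref{formula2}.

The limit in \eqref{mult} follows from Lemma \ref{props} (1) and (3) by dominated convergence. For $j\in\{1,2\}$, the function $\cL^jW_\delta$ is $O(\delta^{-2j})$ and is supported where $\frac\delta2\le\sin\theta\le\delta$. Parts (1) and (2) of the lemma give
\begin{equation}\label{Lj}
h_\sigma(W_\delta)=\Lambda^{-j}h_\sigma(\cL^jW_\delta)\ll T_\sigma^{-2j}\,\delta^{2-2j}\log(1/\delta).
\end{equation}
The smaller of these two bounds gives the estimate in \eqref{mult}.
\end{proof}

\section{Averages of periods and the proofs of the upper bounds}

\subsection{Reduction to averages of periods}
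For a cycle $\alpha$ and $T\ge2$, put
\[
S_T(\alpha):=\frac1{T^2}\int_{T_\sigma\le T}|a_\alpha(\sigma)|^2\,d\sigma .
\]
Sums over $T$ below run through $T=2,4,8,\dots$.

\begin{proposition}\label{reduction}
Let $\delta$ be a gap for $(\alpha,\beta)$, and let $\delta<\eta\le\frac1{10}$. Then
\begin{align*}
E(\alpha,\beta)&\ll\delta^2\ell(\alpha)\ell(\beta)+\sum_T\frac{\log(1/\delta)}{(1+\delta T)^2}\sqrt{S_T(\alpha)S_T(\beta)},\\
E_\I(\alpha,\beta)&\ll\eta\,\ell(\alpha)\ell(\beta)+\sum_T\left(\frac{\log(1/\delta)}{(1+\delta T)^2}+\frac{T^{1/2}}{(1+\eta T)^2}\right)\sqrt{S_T(\alpha)S_T(\beta)}.
\end{align*}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{formula2} and \eqref{mult} by the Cauchy--Schwarz inequality on each range $T/2<T_\sigma\le T$.

For the second, choose smooth functions $0\le U^-\le\mathbf 1_\I\le U^+\le1$ on $(0,\pi)$ with $\int(U^+-U^-)\ll\eta$ and with the following properties. They are locally constant where $\sin\theta\le\eta$. Their $j$-th derivatives, for $j\geq1$, are $O_j(\eta^{-j})$ and are supported on a set of measure $O(\eta)$. With $W^\pm:=W_\delta U^\pm$ we have
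\[
N_{W^-}(\alpha,\beta)\le I_\I(\alpha,\beta)\le N_{W^+}(\alpha,\beta).
\]
The main terms in \eqref{formula} for $W^\pm$ differ from the required one by $O(\eta\,\ell(\alpha)\ell(\beta))$.

Lemma \ref{props} (4) gives $h_\sigma(W^\pm)\ll T_\sigma^{-3/2}$. The derivatives of $W_\delta$ and of $U^\pm$ have disjoint supports, so for $j\in\{1,2\}$
\[
\cL^jW^\pm=U^\pm\cL^jW_\delta+\cL^jU^\pm .
\]
We treat the first summand as in \eqref{Lj}. To the second, whose total variation is $O(\eta^{-2j})$, we apply Lemma \ref{props} (4). This yields
\[
h_\sigma(W^\pm)\ll T_\sigma^{-2j}\left(\delta^{2-2j}\log(1/\delta)+T_\sigma^{-3/2}\eta^{-2j}\right).
\]
We use the bound $T_\sigma^{-3/2}$ for $T_\sigma\le1/\eta$, the case $j=1$ for $1/\eta<T_\sigma\le1/\delta$, and the case $j=2$ otherwise. Together these give
\[
T_\sigma^2\,h_\sigma(W^\pm)\ll\frac{\log(1/\delta)}{(1+\delta T_\sigma)^2}+\frac{T_\sigma^{1/2}}{(1+\eta T_\sigma)^2},
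\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Estimates for $S_T$}
To pass to non-fundamental discriminants we use a classical relation (compare \cite{CU}). For a measure $\mu$, set $(\mathcal T_n\mu)(F):=\mu(\mathcal T_nF)$. Let $d_0>1$ be fundamental, and let $r:=1*\chi_{d_0}$ count the ideals of given norm in the maximal order $\mathcal O$ of $\mathbb Q(\sqrt{d_0})$. Then
\begin{equation}\label{hecke}
\mathcal T_f\mu_{d_0}=\sum_{e\mid f}r(f/e)\,\mu_{d_0e^2}.
\end{equation}
To see this, note that Hecke correspondences preserve arc length. The multiplicity on the left of a lattice $M$ whose order has conductor $e$ is the number of $\mathcal O$-stable lattices containing $M$ with index $f$. Each of these contains $\mathcal OM$, and $[\mathcal OM:M]=e$. So there are $r(f/e)$ of them if $e\mid f$, and none otherwise.

\begin{lemma}\label{ST}
The following estimates hold for $T\ge2$.
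\begin{enumerate}
\item For every cycle $\alpha$, we have $S_T(\alpha)\ll_\alpha1$.
\item For admissible $d$, we have $S_T(C_d)\ll d^{5/6}(dT)^\eps$.
\item Summing over fundamental discriminants, we have $\sum_{1<d\le X}S_T(C_d)\ll X^{3/2}(XT)^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the plane, Sobolev's inequality and scaling give $|F(0)|\ll T\|F\|_{L^2}+T^{-1}\|F\|_{H^2}$. We apply this on discs transverse to $\alpha$ and integrate along $\alpha$. By interior elliptic regularity, smooth functions $F$ on $Y$ then satisfy
\[
|\mu_\alpha(F)|\ll_\alpha T\|F\|_2+T^{-1}\|\mathcal DF\|_2 .
\]
If the spectral expansion of $F$ involves only $T_\sigma\le T$ and $|m|\le4T$, then the right-hand side is $O(T\|F\|_2)$. By duality and \eqref{defa},
\[
\int_{T_\sigma\le T}|a_\alpha(\sigma)|^2\sum_{|m|\le4T}b_m\ d\sigma\ll_\alpha T^2 .
\]
By \eqref{stirling}, the terms with $2T\le|m|\le4T$ show that the inner sum is $\gg1$.

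(2) First let $d$ be fundamental. H\"older's inequality with exponents $2,3,6$, together with \eqref{secondmoment} and Theorem \ref{cubic}, gives
\[
\int_{T_\sigma\le T}L_\sigma L_\sigma(d)\,d\sigma\ll T\,(dT^2)^{\frac13}\,T^{\frac13}(dT)^\eps=d^{\frac13}T^2(dT)^\eps.
\]
The claim now follows from \eqref{wald}.

Next let $d=d_0f^2$. The Dirichlet inverse $r^{-1}$ of $r$ satisfies $r^{-1}(n)\ll n^\eps$. Inverting \eqref{hecke}, we find that
\[
a_d(\sigma)=a_{d_0}(\sigma)\sum_{e\mid f}r^{-1}(f/e)\sqrt e\,\lambda_\sigma(e)\ll f^{\frac34+\eps}|a_{d_0}(\sigma)|.
\]
Since $f^{3/2}\le(f^2)^{5/6}$, the claim for $d$ follows from the claim for $d_0$.

(3) By \eqref{wald}, only $\sigma$ with $L_\sigma\ne0$ matter, and we restrict to these. Put
\[
M_\sigma:=\sum_{1<d\le X}L_\sigma(d).
\]
In view of \eqref{wald}, \eqref{secondmoment}, and the Cauchy--Schwarz inequality, it suffices to show that
\begin{equation}\label{M}
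\int_{T_\sigma\le T}M_\sigma^2\,d\sigma\ll T^2X^2(XT)^\eps .
\end{equation}

Each twist $\sigma\otimes\chi_d$ has conductor $d^2$, root number $1$, and the same gamma factor $\gamma_\sigma$ as $\sigma$. Let $N:=(XT)^{1+\eps}$. The approximate functional equation \cite[Theorem 5.3]{IK} gives, up to a negligible error,
\[
M_\sigma=\frac1{\pi i}\int_{\operatorname{Re}u=\eps}\frac{\gamma_\sigma(\frac12+u)}{\gamma_\sigma(\frac12)}\sum_{n\le N}c_n(u)\lambda_\sigma(n)\,e^{u^2}\frac{du}u,\qquad c_n(u):=n^{-\frac12-u}\sum_{1<d\le X}\chi_d(n)d^u .
\]
The quotient of gamma factors is $\ll T^\eps e^{O(|u|)}$.

Consider first the squares $n=j^2$. The Hecke relations give $|\lambda_\sigma(j^2)|\le\sum_{e\mid j}\lambda_\sigma(e)^2$. Hence their contribution to $M_\sigma$ is
\[
\ll X(XT)^\eps\sum_{j\le\sqrt N}\frac{|\lambda_\sigma(j^2)|}{j}\ll X(XT)^{2\eps},
\]
which is acceptable in \eqref{M} after renaming $\eps$.

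For the other $n$, partial summation and \eqref{jutila} give
\[
\sum_{\substack{n\le N\\ n\text{ not a square}}}|c_n(u)|^2\ll(1+|u|)^2X(XT)^{O(\eps)}.
\]
By \eqref{sieve}, these $n$ contribute $\ll(T^2+XT)X(XT)^{O(\eps)}$ to the left-hand side of \eqref{M}. This is also acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $D:=d_1d_2$. By \eqref{gap}, $\delta:=\frac1{20}D^{-1/2}$ is a gap. We have $\ell(C_{d_1})\ell(C_{d_2})\ll D^{1/2+\eps}$, and Lemma \ref{ST} (2) gives
\[
\sqrt{S_T(C_{d_1})S_T(C_{d_2})}\ll D^{\frac5{12}}(DT)^\eps .
\]
Proposition \ref{reduction} now yields
\[
E(C_{d_1},C_{d_2})\ll D^{\frac5{12}+\eps},\qquad E_\I(C_{d_1},C_{d_2})\ll\left(\eta D^{\frac12}+\eta^{-\frac12}D^{\frac5{12}}\right)D^\eps .
\]
We choose $\eta:=\frac1{10}D^{-1/18}$.

(2) By \eqref{gap}, there is a gap $\delta\asymp_\alpha d^{-1/2}$. We repeat the argument with $D:=d$, using Lemma \ref{ST} (1) for $\alpha$.

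(3) The hypothesis states that $L_\sigma(d)\ll(dT_\sigma)^\eps$. With \eqref{wald} and \eqref{secondmoment}, it gives $S_T(C_d)\ll d^{1/2}(dT)^\eps$ for every fundamental $d$. So $D^{5/12}$ is replaced by $D^{1/4}$ above, and we choose $\eta:=\frac1{10}D^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} (1)]
The number $\delta:=\frac1{20}(X_1X_2)^{-1/2}$ is a gap for all pairs in the sum. By Proposition \ref{reduction} and Minkowski's inequality, the square root of the sum is
\[
\ll(X_1X_2)^\eps+\sum_T\frac{\log(1/\delta)}{(1+\delta T)^2}\Bigg(\sum_{d_1\le X_1}S_T(C_{d_1})\sum_{d_2\le X_2}S_T(C_{d_2})\Bigg)^{\frac12}.
\]
By Lemma \ref{ST} (3), this is $O((X_1X_2)^{3/4+\eps})$.
\end{proof}

\section{The lower bound}

We isolate one term of the spectral formula by means of Hecke operators. Let $\Delta$ be the cusp form of weight $12$, and let $\sigma^\pm$ be its two discrete series, so that $\Lambda_{\sigma^\pm}=-30$. The corresponding form of weight $\frac{13}2$ is $q-56q^4+120q^5+\cdots$ (see \cite{KZ}). Its coefficients at $1$ and $5$ are nonzero, so $L(\frac12,\Delta)L(\frac12,\Delta\otimes\chi_5)\ne0$ by the main theorem of \cite{KZ}. Thus \eqref{wald} gives $a_5(\sigma^\pm)\ne0$.

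\begin{proof}[Proof of Theorem \ref{second} (2)]
Suppose that $E(C_{5f^2},C_5)\ll f^{2\vartheta}$ with $0\le\vartheta<\frac14$. Let $\mathcal T_nC_5$ be the cycle with measure $\mathcal T_n\mu_5$. By \eqref{hecke} and bilinearity,
\[
E_n:=E(\mathcal T_nC_5,C_5)=\sum_{e\mid n}r(n/e)\,E(C_{5e^2},C_5)\ll n^{2\vartheta+\eps}.
\]
Fix a nonzero function $\phi\ge0$ in $C_c^\infty(1,2)$. Since $\lambda_\Delta(n)\ll n^\eps$, we have
\begin{equation}\label{Z}
Z(N):=\sum_n\frac{E_n}{\sqrt n}\,\lambda_\Delta(n)\,\phi\Big(\frac nN\Big)=o(N)\qquad(N\to\infty).
\end{equation}

By \eqref{gap}, $\delta:=1/(10N)$ is a gap for $(\mathcal T_nC_5,C_5)$ whenever $n\le2N$. The normalized period of $\mathcal T_nC_5$ is $\sqrt n\,\lambda_\sigma(n)a_5(\sigma)$. Hence \eqref{formula2} gives
\[
Z(N)=\frac12\int h_\sigma(W_\delta)\,|a_5(\sigma)|^2B_\sigma\,d\sigma+O(1),\qquad B_\sigma:=\sum_n\lambda_\sigma(n)\lambda_\Delta(n)\,\phi\Big(\frac nN\Big).
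\]

We have $\sum_n\lambda_\sigma(n)\lambda_\Delta(n)n^{-u}=L(u,\sigma\times\Delta)/\zeta(2u)$. The Rankin--Selberg $L$-function here is entire, except for a simple pole at $u=1$ when $\sigma=\sigma^\pm$. In vertical strips it grows at most polynomially in $u$ and $T_\sigma$. Moving the contour to $\operatorname{Re}u=\frac23$, we obtain $B_{\sigma^\pm}\sim cN$ with $c>0$. For all other $\sigma$ we obtain $B_\sigma\ll N^{2/3}T_\sigma^K$ with an absolute constant $K$.

By \eqref{mult}, $h_{\sigma^\pm}(W_\delta)\to-\frac1{30}$. The two representations $\sigma^\pm$ therefore contribute $(-c'+o(1))N$ to $Z(N)$, with $c'>0$. Put $\kappa:=1/(6K+6)$. By \eqref{mult} and Lemma \ref{ST} (1), the other $\sigma$ with $T_\sigma\le N^\kappa$ contribute $O(N^{5/6+\eps})$.

It remains to treat $T_\sigma>N^\kappa$. The convexity bound $L_\sigma\ll T_\sigma^{1/2+\eps}$, Theorem \ref{cubic}, and \eqref{wald} show that $|a_5(\sigma)|^2\ll T_\sigma^{5/6+\eps}$. With Lemma \ref{ST} (1), this gives
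\[
\int_{T_\sigma\le T}|a_5(\sigma)|^4\,d\sigma\ll T^{\frac{17}6+\eps}.
\]
By the Cauchy--Schwarz inequality, \eqref{sieve}, and \eqref{mult}, the range $T/2<T_\sigma\le T$ contributes
\[
\ll\frac{(NT)^\eps\,T^{\frac{17}{12}}\big((T^2+N)N\big)^{\frac12}}{T^2(1+T/N)^2}\ll\frac{(NT)^\eps}{(1+T/N)^2}\left(T^{\frac5{12}}N^{\frac12}+T^{-\frac7{12}}N\right).
\]
For small $\eps$, the sum of these bounds over dyadic $T>N^\kappa$ is $o(N)$. Hence $Z(N)\sim-c'N$, which contradicts \eqref{Z}.
\end{proof}

\end{document}
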